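# Energy identity, ideal polygons and the threshold 40 for the hyperbolic elastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the elastic flow of closed curves in the hyperbolic plane. Every solution of unbounded length splits, at all large times, into a fixed number $N$ of catenaries, and its energy is $8N+t^{-1+o(1)}$. For $N\le3$, and for a nonempty open set of data for each larger $N$, the whole flow converges to an ideal polygon with explicit rates. For turning number one, the convergence threshold rises from 16 to 40, and 40 is sharp.

## 1. Introduction

Let $\gamma$ be a smooth closed immersed curve in the hyperbolic plane, with arclength $s$, length $L$, tangent $T$, left normal $\nu$ and curvature $k$. Let $m$ be its turning number in the Poincaré disc $\mathbb D$. Put
$$E=\int k^2\,ds,\qquad G=2k''+k^3-2k,\qquad g=\|G\|_{L^2}.$$
The elastic flow is $\partial_t\gamma=-G\nu$. It exists for all time [DS] and preserves $m$. We call a solution *singular* if its length is unbounded. The *catenary*, or asymptotically geodesic elastica, is the complete curve with curvature $\pm Q$, where $Q=2\operatorname{sech}s$. Its energy is 8.

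### Previous results

Müller and Spener [MS] proved convergence to the Clifford circle ($|k|=\sqrt2$) when $E(\gamma_0)\le16$. They also constructed singular solutions with $m=0$ and energy arbitrarily close to 16.

The best description of singular solutions known to me is due to Schlierf [S, Theorem 1.1 and Proposition 1.4]. Along a subsequence of times, and after isometries, the curves converge to a union of geodesics and catenaries. Each singular point costs *at least* 8 units of energy, and the blow-ups are catenaries. He proves convergence of the whole flow for figure-eights with two symmetries and energy below 32 [S, Theorem 1.5].

These results give neither an energy identity nor a rate. For the Euclidean flow of complete curves, an analogous energy quantization is conjectured in [MR].

### New results

We regard $k$ as $L$-periodic, take norms over one period, and set $s_{j+N}=s_j+L$ and $\sigma_{j+N}=\sigma_j$.

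**Theorem A.** For every singular solution there are an integer $N\ge2$, signs $\sigma_1,\dots,\sigma_N$, and smoothly moving points $p_j(t)$ on the curve, with arclength positions $s_j(t)$, such that for all large $t$
$$\Big\|k-\sum_{j\in\mathbb Z}\sigma_jQ(\cdot-s_j)\Big\|_{H^2}\le \frac{C\log^3t}{t},\qquad \frac{c}{t\log^2t}\le E-8N\le\frac{C\log^2t}{t},$$
$$\log t-3\log\log t-C\le s_{j+1}-s_j\le C\log^2t .$$
Moreover $|2m-\sum_{j=1}^N\sigma_j|\le N-2$.

Let $d_j=\operatorname{dist}(p_j,p_{j+1})$. Let $\tau_j^\pm$ be the unit vector at $p_j$ pointing to $p_{j\pm1}$, and let $\alpha_j\in(-\pi,\pi]$ be the oriented angle from $\tau_j^+$ to $\tau_j^-$. Call the solution *nondegenerate* if $e^{-d_j}\le C|\alpha_j\alpha_{j+1}|$ for all $j$ and all large $t$.

We say that the flow *converges to the ideal polygon* $\xi_1\dots\xi_N$ if two things hold as $t\to\infty$. First, $p_j\to\xi_j\in\partial\mathbb D$, with $\xi_j\ne\xi_{j+1}$. Second, the constant Euclidean speed parametrization of $\gamma(t)$ based at $p_1$ converges to that of the polygon, uniformly and locally smoothly away from the vertices. No subsequences or isometries are used. Put
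$$\mu=\frac{\pi^2+12}{18}.$$

**Theorem B.**

1. If $N=2$, then $m=0$, the flow converges to a doubly covered geodesic, and
$$E-16\sim\frac{\mu}{2t},\qquad L=2\log\frac{128\,t\log t}{\mu}+o(1).$$
2. A nondegenerate solution converges to an ideal polygon in which any three consecutive vertices are distinct. Moreover $E-8N\sim N\mu/t$, and $L-2N\log t$ converges.
3. If $N=3$, the solution is nondegenerate and $|m|=2$.
4. The initial data of nondegenerate solutions form a $C^\infty$-open set. Every ideal polygon with $N\ge3$ distinct vertices can be approximated arbitrarily well by limits of such solutions, with initial energy arbitrarily close to $8N$.

In particular, every singular solution with $E(\gamma_0)\le32$ converges to a double geodesic or an ideal triangle. No symmetry is needed.

**Theorem C.**

1. If $|m|=1$ (for example, if $\gamma_0$ is embedded) and $E(\gamma_0)\le40$, the flow converges smoothly and exponentially to a Clifford circle. There are singular solutions with $|m|=1$ and initial energy arbitrarily close to 40.
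2. Every closed curve with $|m|\ge2$ has $E>8(|m|+1)$. For each such $m$ there are singular solutions with initial energy arbitrarily close to this bound.

The torus obtained by revolving the curve has Willmore energy $\pi E/2$, so C(2) gives the sharp lower bound $4\pi(|m|+1)$ for such tori. For spheres of revolution, compare [MBS, Proposition 1.10].

I do not prove uniqueness of the limit for degenerate solutions with $N\ge4$, and I do not claim that the logarithms in Theorem A are optimal. Clamped curves are not treated.

The proof combines a bubble decomposition in the spirit of [St] with a reduction to slow motion in the spirit of [CP]. The forces between the bubbles are computed from the conserved vector of Langer and Singer [LS].

## 2. Preliminaries

We use the following known facts.

**(K1)** Along the flow, $\dot E=-g^2$, all norms $\|\partial_s^rk\|_{L^2}$ are bounded, and $g\to0$ ([DS]; see [S, proof of Lemma 3.4]). If $L$ is bounded, then along any sequence $t_n\to\infty$ the curves subconverge smoothly, after isometries and reparametrization, to a closed elastica, that is, a closed curve with $G=0$ [DS, MS]. For B(4) we also use the standard continuous dependence on smooth initial data over compact time intervals.

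**(K2)** [LS] Every closed curve has $E\ge4\pi$. A closed elastica either covers the Clifford circle, which has length $2\pi$ and energy $4\pi$, or has $|k|=k_0\operatorname{dn}(k_0s/2,p)$ with $k_0^2=4/(2-p^2)$ and $0<p<1$. In the second case it closes after $n$ periods and $m'$ orbits about its centre, where $1/2<m'/n<1/\sqrt2$.

In the hyperboloid model, $\gamma'=T$, $T'=\gamma+k\nu$ and $\nu'=-kT$. Define
$$J=-2k\gamma+2k'T-k^2\nu,\qquad P=\langle J,J\rangle=4k'^2+k^4-4k^2.$$
Then
$$J'=GT,\qquad P'=4Gk'.\tag{1}$$

Under a normal velocity $V$ we have $\partial_tds=-kV\,ds$ and $\partial_tk=V''+(k^2-1)V$. Hence $\partial_tG=\mathcal L_kV$, where
$$\mathcal L_kV=2V''''+\big((5k^2-4)V'\big)'+(6k'^2+8kk''+3k^4-5k^2+2)V.$$
Write $q_k(V)=\int V\mathcal L_kV$, viewed as a quadratic form on $H^2$. Along the flow,
$$\frac d{dt}g^2=-2q_k(G)+\int kG^3.\tag{2}$$

Put $U=s\operatorname{sech}s$, $M=(s\tanh s)'$, $\phi=U'$ and $\psi=Q'/2$. Direct computation gives $\int_{\mathbb R}\phi^2=\mu$, $\int_{\mathbb R}\psi^2=2/3$ and
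$$U''-U=-QM,\qquad M'=QU',\qquad \frac M{1+U^2}=\tfrac12\big(\log(s^2+\cosh^2s)\big)'.\tag{3}$$
On $\mathbb R$ we also have
$$q_Q(V)=2\int\big(V''+2\tanh(s)\,V'+(1+2\operatorname{sech}^2s)V\big)^2.\tag{4}$$
Indeed, both sides equal
$$2\int V''^2+(2-10\operatorname{sech}^2)V'^2+(1+18\operatorname{sech}^2-20\operatorname{sech}^4)V^2.$$
The second-order operator in (4) has kernel $\operatorname{span}(\phi,\psi)$. It is conjugate to the Jacobi operator of the catenoid.

For a polygon with vertices $p_j$, let $e_j$ be the left unit normal of the side from $p_j$ to $p_{j+1}$; it is a constant vector of $\mathbb R^{2,1}$. Let $b_j$ be the unit bisector of $\tau_j^\pm$. Then
$$e_{j-1}+e_j=2\sin(\alpha_j/2)\,b_j,\tag{5}$$
$$\cosh\operatorname{dist}(p_{j-1},p_{j+1})=\cosh(d_j-d_{j-1})+2\sinh d_j\sinh d_{j-1}\sin^2(\alpha_j/2).\tag{6}$$

## 3. Long, almost critical curves

Fix $E_0$. Call a closed curve *$\theta$-thin* if $E\le E_0$ and $g+1/L<\theta$. In Sections 3 and 4 all curves are $\theta$-thin with $\theta$ small, and constants depend only on $E_0$. The notation $O(\delta^{a-})$ means $O(\delta^b)$ for every fixed $b<a$.

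Fix a smooth odd function $\zeta\not\equiv0$, supported in $[-1,1]$ and nonnegative on $[0,1]$.

**Lemma 1.** The set $\{|k|>1\}$ has $N\ge2$ components per period. Each contains exactly one zero $s_j$ of $x\mapsto\int k(x+s)\zeta(s)\,ds$, and this zero is simple. Put
$$\sigma_j=\operatorname{sign}k(s_j),\quad K=\sum_{j\in\mathbb Z}\sigma_jQ(\cdot-s_j),\quad \ell_j=s_{j+1}-s_j,\quad \ell=\min_j\ell_j,\quad\delta=g+e^{-\ell}.$$
Then $\ell\to\infty$ as $\theta\to0$, and $\|k-K\|_{H^2}\le C\delta$.

*Proof.* Consider a sequence with $\theta\to0$, passing freely to subsequences. We have
$$2\|k'\|_2^2=\int k^4-2E-\int Gk,\qquad\|k\|_\infty^2\le E/L+2\|k\|_2\|k'\|_2.$$
So $k$ is bounded in $H^1$, and then in $H^2$. Translates of $k$ therefore subconverge in $C^1_{\rm loc}$ to $H^2(\mathbb R)$ solutions of $G=0$. These have $P=0$, so they are zero or translates of $\pm Q$.

Choose a maximal family of mutually diverging centres $s_j$ with limits $\sigma_jQ$. It has $N\le E_0/8$ members per period. By maximality, $f=k-K$ tends to zero uniformly. Also
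$$2f''-2f=G-\Big(K^3-\sum_j\sigma_jQ^3(\cdot-s_j)\Big)-(k^2+kK+K^2)f.\tag{7}$$
The first two terms on the right are $O(\delta)$ in $L^2$, so $f\to0$ in $H^2$. Thus $E\to8N$, and (K2) gives $N\ge2$.

The function $x\mapsto\int Q(x+s)\zeta(s)\,ds$ vanishes only at $0$, and this zero is simple. This proves the claims about components and zeros. Move the centres by $o(1)$ to these zeros.

Suppose $\|f\|_{H^2}/\delta\to\infty$. At each centre, a weak limit of $f/\|f\|_{H^2}$ is an $H^2$ solution of $2y''+(3Q^2-2)y=0$, hence a multiple of $Q'$. It is orthogonal to $\zeta$, hence zero. The coefficient $k^2+kK+K^2$ is uniformly small far from the centres. So (7) gives $\|f\|_{H^2}=o(\|f\|_{H^2})$, a contradiction. ∎

Set $p_j=\gamma(s_j)$. While a flow remains thin, $N$ and the $\sigma_j$ are constant, and the $p_j$ move smoothly by the implicit function theorem.

We next compare an arc with its chord. Identify $[s_j,s_{j+1}]$ with $[0,l]$, and write $\sigma=\sigma_j$, $\sigma'=\sigma_{j+1}$. Let $e$ be a unit vector orthogonal to $p_j$ and $p_{j+1}$. Put $h=\langle\gamma,e\rangle$ and $n=\langle\nu,e\rangle$, choosing the sign of $e$ so that $n(l/2)\ge0$. Define
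$$h_0=-\sigma U(s)-\sigma'U(l-s),\qquad n_0=M(s)+M(l-s)-1.$$

**Lemma 2.** We have $e=e_j$ and $\|h-h_0\|_{H^2}+\|n-n_0\|_\infty=O(\delta^{1-})$. Moreover,
$$d_j=\ell_j-\log4+O(\delta^{1-}),\qquad \tau_j^\pm=\sigma_j\nu(s_j)+O(\delta^{1-}).$$
In the unit tangent bundle, the loop $T$ is homotopic to the loop that follows the polygon and turns through $\sigma_j\pi-\alpha_j$ at $p_j$.

*Proof.* The Frenet equations give
$$h''=h+kn,\quad n'=-kh',\quad h(0)=h(l)=0,\quad h'^2+n^2-h^2=1.$$
We claim that all pairs $(\tilde h,\tilde n)\in H^2\times W^{1,1}$ on $[0,l]$ satisfy
$$\|\tilde h\|_{H^2}+\|\tilde n\|_\infty\le C\big(\|\tilde h''-\tilde h-k\tilde n\|_2+\|\tilde n'+k\tilde h'\|_1+|\tilde h(0)|+|\tilde h(l)|+|\tilde n(l/2)|\big).\tag{8}$$

Otherwise there is a sequence with $\theta\to0$, left side 1, and bracket tending to 0. At the left endpoint we obtain a limit on $[0,\infty)$ that solves the homogeneous system with $k=\sigma Q$, with $\tilde h\in H^2$ and $\tilde h(0)=0$. It has $\tilde n(\infty)=0$, because $|\tilde n(s)|\le o(1)+\|k\|_{L^2(s,l/2)}$ along the sequence. The conserved quantity $\tilde h'^2+\tilde n^2-\tilde h^2$ is therefore zero. Evaluating it at $0$ shows that the limit has zero initial data, so it vanishes. The same holds at the right endpoint.

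Since the $L^2$ mass of $k$ is concentrated near the endpoints, $\|k\tilde h'\|_1\to0$. Hence $\|\tilde n\|_\infty\to0$, and then $\|\tilde h\|_{H^2}\to0$. This contradiction proves (8).

By (3) and Lemma 1, the pair $(h_0,n_0)$ satisfies the two equations and the boundary conditions up to $O(\delta^{1-})$ in the norms of (8). Also $n_0(l/2)=1+O(\delta^{1-})$. Apply (8) to $(h,n)-\lambda(h_0,n_0)$ with $\lambda=n(l/2)$. This difference is $\lambda\,O(\delta^{1-})$. Evaluating $h'^2+n^2-h^2=1$ at $0$ gives $\lambda=1+O(\delta^{1-})$, which proves the first estimate.

Use Fermi coordinates along the geodesic $e^\perp$, oriented so that $e$ is its left normal. The longitudinal coordinate $x$ of the arc satisfies $x'=n/(1+h^2)$. As $n\ge-o(1)$, we may write
$$1-x'=\frac{h^2+(h'^2-h^2)/(1+n)}{1+h^2}.$$
This is of quadratic order in $(h,h')$. By the first estimate, its integral over either half of the arc equals, up to $O(\delta^{1-})$,
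$$\int_0^\infty\Big(1-\frac M{1+U^2}\Big)ds=\log2.$$
This gives $e=e_j$ and the formula for $d_j$.

The angle from $\partial_x$ to $T$ is $\arg(n+ih')$. It stays in $(-\pi,\pi)$ and runs from $-\sigma\pi/2+O(\delta^{1-})$ to $\sigma'\pi/2+O(\delta^{1-})$. This gives the formula for $\tau_j^\pm$. Deform each arc to its chord, and this angle to zero. The turn left at $p_j$ is close to $\sigma_j\pi$ and congruent to $\pi-\alpha_j$ modulo $2\pi$, so it equals $\sigma_j\pi-\alpha_j$. ∎

Gauss–Bonnet now gives, with signed areas,
$$2\pi m=\sum_{j=1}^N(\sigma_j\pi-\alpha_j)-\sum_{j=2}^{N-1}\operatorname{Area}(p_1,p_j,p_{j+1}).\tag{9}$$

Define
$$a_j=-\sigma_j\alpha_j,\qquad w_j=-\sigma_j\sigma_{j+1}e^{-\ell_j},\qquad W_j=32(\ell_j-2)w_j,$$
$$v_j=\frac{4a_j+W_{j-1}+W_j}{\mu},\qquad u_j=48(w_j-w_{j-1}).\tag{10}$$
We will see that $v_j$ and $u_j$ are the outward and sideways speeds of the $j$th catenary. Let $\phi_j,\psi_j$ be the $L$-periodizations of $\phi(\cdot-s_j),\psi(\cdot-s_j)$. Let $Z$ be the span of these $2N$ functions, and let $G^\perp$ be the part of $G$ that is $L^2$-orthogonal to $Z$.

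**Lemma 3.** With the error measured in $H^2$,
$$G=\sum_{j=1}^N\sigma_j(v_j\phi_j+u_j\psi_j)+G^\perp+O(\delta^{3/2-}).$$
In particular, $|v_j|+|u_j|\le Cg+O(\delta^{3/2-})$.

*Proof.* Let $\bar s_j$ be the midpoint of the $j$th arc, and put $z=e^{-\ell_j/2}$. At $\bar s_j$ we have, up to $O(\delta^{1-})$,
$$k=4z(\sigma+\sigma'),\quad k'=4z(\sigma'-\sigma),\quad h=-\ell_jz(\sigma+\sigma'),\quad h'=(\ell_j-2)z(\sigma-\sigma'),\quad n=1.$$
Consequently, up to $O(\delta^{3/2-})$,
$$\langle J(\bar s_j),e_j\rangle=2k'h'-2kh-k^2n=-W_j,\qquad P(\bar s_j)=256w_j.$$

Let $I_j=[\bar s_{j-1},\bar s_j]$, and centre $\phi,\psi$ at $s_j$. Up to $O(\delta^{1/2-})$ in $L^2$, we have $\langle T,e_{j-1}\rangle=\sigma_j\phi$ on the left half of $I_j$, $\langle T,e_j\rangle=-\sigma_j\phi$ on the right half, and $k'=2\sigma_j\psi$ on $I_j$. Integrating (1) gives, up to $O(\delta^{3/2-})$,
$$\langle J(s_j),e_{j-1}+e_j\rangle=-W_{j-1}-W_j+\sigma_j\int_{I_j}G\phi,\qquad 256(w_j-w_{j-1})=8\sigma_j\int_{I_j}G\psi.$$
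By (5) and Lemma 2, the first left side is $4a_j+O(\delta^{2-})$. Thus $\sigma_j\int G\phi_j=\mu v_j$ and $\sigma_j\int G\psi_j=\frac23u_j$, up to $O(\delta^{3/2-})$. Finally, the Gram matrix of the $\phi_j,\psi_j$ is diagonal with entries $\mu$ and $\frac23$, up to $O(\delta^{1-})$. ∎

The next lemma shows that the forces on a closed curve cannot all cancel.

**Lemma 4.** $e^{-\ell}\le Cg$. In particular, $g>0$ and $\delta\asymp g$.

*Proof.* Suppose $g=o(e^{-\ell})$ along a sequence with $\theta\to0$. Then $u_j,v_j=o(e^{-\ell})$. By (10),
$$w_j=(1+o(1))w_1,\qquad\ell_j=\ell+o(1),\qquad\sigma_{j+2}=\sigma_j,\qquad a_j=-(16+o(1))\ell w_1.$$
By (6), $\operatorname{dist}(p_{j-1},p_{j+1})=O(\log\ell)$. If $N$ is odd, this contradicts $d_j\sim\ell$.

If $N$ is even, (5) gives
$$\sum_{j=1}^N(-1)^j\sin(\alpha_j/2)\langle b_j,p_0\rangle=0.$$
For even $j$, we have $|\langle b_j,p_0\rangle|\le\sinh\operatorname{dist}(p_j,p_0)\le\ell^C$. For odd $j$, the point $p_0$ is within $O(\log\ell)$ of $p_{j+1}$. So the angle at $p_j$ between $b_j$ and the direction to $p_0$ tends to zero, and $\langle b_j,p_0\rangle\ge e^{\ell/2}$. The $|\alpha_j|$ are nonzero and comparable, and the $\alpha_j$ with $j$ odd have a common sign. The sum therefore cannot vanish. ∎

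## 4. The motion of the catenaries

Consider a time interval on which the flow is thin. Put $\omega=\|G^\perp\|_{H^2}+g^{4/3}$.

**Lemma 5.** We have
$$\frac d{dt}g^2+c\|G^\perp\|_{H^2}^2\le Cg^3\log\frac1g,\tag{11}$$
$$\frac d{dt}g^{2/3}+c\,\omega\le Cg^{4/3}.\tag{12}$$

*Proof.* We first show that $q_k(V)\ge c\|V\|_{H^2}^2$ for $V\perp Z$. Otherwise take a sequence with $\theta\to0$, $q_0(V)=2\|V''-V\|_2^2=1$ and $\limsup q_k(V)\le0$. The weak limits $V_j$ at the centres are orthogonal to $\phi$ and $\psi$, and $\sum_jq_0(V_j)\le1$. The coefficients of $\mathcal L_k-\mathcal L_0$ are concentrated near the centres, so
$$q_k(V)\to1-\sum_jq_0(V_j)+\sum_jq_Q(V_j).$$
By (4), every $V_j$ must vanish. But then the limit is 1, a contradiction.

Next, $\|\mathcal L_kz\|_2\le Cg\log(1/g)\|z\|_2$ for $z\in Z$. Indeed, the coefficients of $\mathcal L_k-\mathcal L_K$ are $O(g)$ in $L^2$. Moreover, $\mathcal L_Q\phi=0$ and the coefficients of $\mathcal L_k$ are even in $k$. Hence
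$$|\mathcal L_K\phi(\cdot-s_j)|\le C(1+|s-s_j|)e^{-|s-s_j|}\Big(\sum_{i\ne j}e^{-|s-s_i|}\Big)\Big(\sum_ie^{-|s-s_i|}\Big).$$
After periodization this is $O(\ell e^{-\ell})$ in $L^2$. The same holds for $\psi$.

Therefore $q_k(G)\ge c\|G^\perp\|_{H^2}^2-Cg^3\log(1/g)$. Also $|\int kG^3|\le C(g+\|G^\perp\|_{H^2})g^2$. Now (2) gives (11). For (12), multiply (11) by $g^{-4/3}$ and use $x\le g^{-4/3}x^2+g^{4/3}$ with $x=\|G^\perp\|_{H^2}$. ∎

**Lemma 6.** We have $\dot p_j=-v_jb_j-u_jT(s_j)+O(\omega)$, and
$$\dot d_j=v_j+v_{j+1}+O(\omega),\tag{13}$$
$$\dot a_j=-v_ja_j+8w_ju_{j+1}-8w_{j-1}u_{j-1}+O(\omega)\big(|a_j|+|w_{j-1}|+|w_j|\big).\tag{14}$$

*Proof.* Measure $s$ from $p_j$. For a normal velocity $V$, write $\dot p_j=V(0)\nu+\lambda T$. Differentiating $\int k\zeta=0$ gives
$$\int\zeta\Big[V''+(k^2-1)V+k'\Big(\lambda+\int_0^skV\Big)\Big]ds=0.$$
For $k=\sigma_jQ$, this gives $\lambda=0$ when $V=\sigma_j\phi$, by parity. When $V=\sigma_j\psi$, the bracket equals $(\lambda-1)k'$, so $\lambda=1$. Also $\phi(0)=1$ and $\psi(0)=0$. Along the flow we have, in $H^2(-1,1)$,
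$$k=\sigma_jQ+O(g),\qquad V=-\sigma_j(v_j\phi+u_j\psi)+O(\omega).$$
Together with Lemma 2 this gives $\dot p_j$. The first variation of distance gives (13).

The first variation of the angle is
$$\dot\alpha_j=\langle\dot p_j,\ \coth d_{j-1}\,e_{j-1}+\coth d_j\,e_j\rangle-\frac{\langle\dot p_{j+1},e_j\rangle}{\sinh d_j}-\frac{\langle\dot p_{j-1},e_{j-1}\rangle}{\sinh d_{j-1}}.$$
By Lemma 2, $1/\sinh d_j=8e^{-\ell_j}(1+O(g^{1-}))$, and
$$\langle\dot p_{j+1},e_j\rangle=-\sigma_{j+1}u_{j+1}+O(\omega),\qquad\langle\dot p_{j-1},e_{j-1}\rangle=\sigma_{j-1}u_{j-1}+O(\omega).$$
Use (5) in the first term and multiply by $-\sigma_j$ to get (14). ∎

Suppose in addition that $e^{-d_j}\le\Lambda|a_ja_{j+1}|$ for all $j$. Then $W_j=O(g^{2-})$, and with constants depending also on $\Lambda$,
$$u_j=O(g^{2-}),\qquad v_j=\frac{4a_j}\mu+O(g^{2-}),\qquad \frac{\dot a_j}{a_j}=-\frac{4a_j}\mu+O(\omega).\tag{15}$$

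## 5. Proof of Theorem A

In Sections 5–7, constants may depend on the solution. Take $E_0=E(\gamma_0)$ and fix $\theta$ so that Lemmas 1–6 hold.

Since $g\to0$, the curve is thin at every large time with $L\ge2/\theta$. At such times Lemma 4 gives $L\ge\log(1/(Cg))$. So $L$ does not take the value $2/\theta$ at large times. As $L$ is unbounded, the curve is thin for all large $t$. This defines $N$, $\sigma_j$ and $p_j(t)$.

Put $F=E-8N$. Lemmas 1 and 4 give
$$|F|\le C(\delta+\ell e^{-\ell})\le Cg\log(1/g).$$
Thus $F=\int_t^\infty g^2>0$ and $\dot F\le-cF^2/\log^2(1/F)$. Integration gives $F\le C\log^2t/t$.

By (11), $\dot g\le Cg^2\log(1/g)$. So $g\ge g(t)/2$ on an interval ending at $t$ whose length is the smaller of $t/2$ and $c/(g(t)\log(1/g(t)))$. The integral of $g^2$ over this interval is at most $F(t/2)$. This and (12) give
$$g\le\frac{C\log^3t}t,\qquad\int_t^\infty\omega\le Ct^{-1/4}.\tag{16}$$
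Lemmas 1 and 4 now give the $H^2$ estimate and the lower bound on $\ell_j$.

Next, $|\dot L|=|\int kG|\le Cg$, and $\int_t^{2t}g\le\sqrt{tF(t)}\le C\log t$. Summing over dyadic intervals gives $L\le C\log^2t$.

For the lower bound on $F$, let $\Gamma=\sum_j(|a_j|+d_je^{-d_j})$. By (13) and (14), $|\dot\Gamma|\le C(\Gamma+\omega)\Gamma$ almost everywhere. Since $\omega$ is integrable, $\Gamma\ge c/t$. By (10) and Lemmas 3 and 4, $\Gamma\le Cg\log(1/g)$. Hence $g\ge c/(t\log t)$ and $F\ge c/(t\log^2t)$.

The bound on $m$ follows from (9), since $\alpha_j\to0$ and triangles have area less than $\pi$. ∎

We record a consequence of Lemma 3, (11) and (16):
$$E-8N=\int_t^\infty\sum_j\big(\mu v_j^2+\tfrac23u_j^2\big)+o(1/t).\tag{17}$$

## 6. Proof of Theorem B(1)–(3)

**Lemma 7.** If every $v_{j+1}-v_j$ is integrable in time, then the flow converges to an ideal polygon, and $\operatorname{dist}(0,p_j)=d_j/2+O(1)$.

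*Proof.* Let $o$ be the midpoint of the $j$th chord and $\tau$ its unit tangent there. Then $p_j$ and $p_{j+1}$ equal $\cosh(d_j/2)\,o\mp\sinh(d_j/2)\,\tau$. Differentiating and using Lemma 6 gives
$$|\langle\dot e_j,o\rangle|+|\langle\dot e_j,\tau\rangle|\le Ce^{-d_j/2}(g+\omega)\le C\omega,\qquad\langle\dot o,\tau\rangle=\tfrac12(v_{j+1}-v_j)+O(\omega).$$
So the frame $(o,\tau,e_j)$ solves a linear equation in $SO(2,1)$ with integrable coefficients, and it converges. The chord converges to a complete geodesic, and $p_j,p_{j+1}$ converge to its endpoints.

Parametrize the $j$th arc by arclength from its midpoint. By the proof of Lemma 2 and by (K1), it converges locally smoothly to this geodesic, and $\operatorname{dist}(0,\gamma(s))\ge|s|-C$. Its Euclidean speed in $\mathbb D$ is therefore at most $Ce^{-|s|}$. Dominated convergence gives convergence of the Euclidean lengths, and hence of the constant speed parametrizations. ∎

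**Part (1).** Here $a_j=0$, $d_1=d_2$, $v_1=v_2$ and $u_j=O(g^{2-})$. Lemma 7 gives convergence. By (13), $\lambda=d_1+\log4$ satisfies
$$\dot\lambda=-\frac{128}\mu\sigma_1\sigma_2(\lambda-2)e^{-\lambda}+O(\omega).$$
Since $\lambda\to\infty$ and $\omega$ is integrable, $\sigma_1=-\sigma_2$. So $m=0$ by Theorem A.

Absorbing the integrable error changes $\lambda$ by $o(1)$. Integration then gives $e^\lambda/\lambda\sim128t/\mu$. The formula for $L=2\lambda+o(1)$ follows. Also $v_j\sim1/(2t)$, so (17) gives the formula for $E$.

**Part (2).** By (15), $\frac d{dt}(1/a_j)=4/\mu+O(\omega)/a_j$. An integrating factor and (16) give $1/a_j=4t/\mu+O(t^{3/4})$. Thus $a_j>0$ and $v_j=1/t+O(t^{-5/4})$. Lemma 7 gives convergence, (13) shows that $d_j-2\log t$ converges, and (17) gives the formula for $E$.

By (6), $\operatorname{dist}(p_{j-1},p_{j+1})=2\log t+O(1)$, while both points have distance $\log t+O(1)$ from the origin. Hence $\xi_{j-1}\ne\xi_{j+1}$.

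Let $[\cdot,\cdot,\cdot]=\pm1$ denote cyclic orientation on $\partial\mathbb D$. Since $a_j>0$, we have $\sigma_j=-[\xi_{j-1},\xi_j,\xi_{j+1}]$. When all vertices are distinct, (9) becomes
$$2m=-\sum_{j=1}^N[\xi_{j-1},\xi_j,\xi_{j+1}]-\sum_{j=2}^{N-1}[\xi_1,\xi_j,\xi_{j+1}].\tag{18}$$

**Part (3).** All three angles tend to zero, so the vertices are not collinear. The dual law of cosines gives
$$\sin\alpha_1\sin\alpha_2\cosh d_1=\cos\alpha_1\cos\alpha_2+\cos\alpha_3\to2,$$
and likewise for the other sides. So the solution is nondegenerate, and (18) gives $|m|=2$. ∎

## 7. Four catenaries

**Proposition 8.** No singular solution has $N=4$ and $|m|=1$.

*Proof.* Suppose there is one. By (18), a nondegenerate solution with $N=4$ has $|m|=3$ if its limit is convex, and $m=0$ if its limit is crossed. So our solution is degenerate.

*Step 1: the closing condition.* Identify the unit tangent bundle with $PSL_2(\mathbb R)$. A loop with turning number $m$ lifts to a path in $SL_2(\mathbb R)$ whose endpoints differ by $(-1)^m$. Put $\mathsf s_j=\sin(\alpha_j/2)$, $\mathsf c_j=\cos(\alpha_j/2)$ and
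$$B_j=\begin{pmatrix}\mathsf s_j&\mathsf c_j\\-\mathsf c_j&\mathsf s_j\end{pmatrix}\begin{pmatrix}e^{d_j/2}&0\\0&e^{-d_j/2}\end{pmatrix}.$$
Turning through $\sigma_j\pi-\alpha_j$ and then following the $j$th side is right multiplication by $\sigma_jB_j$. By Lemma 2,
$$B_1B_2=\chi(B_3B_4)^{-1},\qquad\chi=-\sigma_1\sigma_2\sigma_3\sigma_4.$$
With $\rho=e^{(d_1-d_2+d_3-d_4)/2}$, the first column of this identity reads
$$\mathsf s_1\mathsf s_2e^{d_1}=\mathsf c_1\mathsf c_2-\chi\rho(\mathsf c_3\mathsf c_4-\mathsf s_3\mathsf s_4e^{-d_3}),\tag{19}$$
$$e^{(d_1+d_2)/2}(\mathsf c_1\mathsf s_2+\mathsf s_1\mathsf c_2e^{-d_1})=-\chi e^{(d_3+d_4)/2}(\mathsf c_3\mathsf s_4+\mathsf s_3\mathsf c_4e^{-d_3}).\tag{20}$$
The cyclic shifts of these identities also hold.

By (13), $\rho$ has a finite positive limit. By (19) and its shifts, degeneracy forces $\chi=1$ and $\rho\to1$. After cyclic relabelling, $\sigma_1=\sigma_2=\sigma_3=-\sigma_4$. Hence
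$$w_1,w_2<0<w_3,w_4,\qquad u_1<0<u_3.$$
By (13) and (16), and because $\rho\to1$, we can choose positive solutions of $\dot y_j=v_jy_j$ with
$$e^{\ell_j}=y_jy_{j+1}\big(1+O(t^{-1/4})\big)\quad\text{for all }j.$$

*Step 2: differential inequalities.* Put
$$\eta=t^{-19/20},\quad\epsilon=t^{-6/5},\quad y=\min(y_2,y_4),\quad S=y_1+y_3,\quad X=\frac1{y_1}+\frac1{y_3},\quad A=\frac{4a_2y_2}\mu.$$
All $a_j,w_j,W_j$ are $O(\eta)$, so $1/S\le X\le C\eta y$. Equation (20) gives
$$a_2y_2=(1+O(t^{-1/4}))a_4y_4+O(\eta X).$$
From this and the shifted identity we obtain
$$A=O(\eta y),\qquad a_4y_4-a_2y_2=O(\epsilon y),\qquad a_1y_1+a_3y_3=O(\epsilon S).$$
Since $\ell_j\ge\frac12\log t$ and $w_2u_3-w_1u_1<0$, equations (10) and (14) yield
$$\dot y_2\le A-cX\log t,\qquad\dot y_4\ge A+cX\log t-C\epsilon y,\qquad\dot A\le C\omega\eta y.\tag{21}$$

Let $H(x)=(\log x-2)/x$, which is positive and decreasing for large $x$. By (10),
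$$\mu\dot S=32\sum_{i=1,3}y_i\big(H(y_iy_4)-H(y_iy_2)\big)+O(\epsilon S).$$
Therefore
$$\dot S\le C\epsilon S+C\frac{\log(Sy_4)}{y_4},\qquad\text{and}\qquad\dot S\le C\epsilon S\ \text{ whenever }y_4\ge y_2.\tag{22}$$

Fix a large $t_0$. Put $I=y_2(t_0)+\int_{t_0}^tA$ and $\Pi=\int_{t_0}^tX(r)\log r\,dr$. By (21),
$$y_2+c\Pi\le I,\qquad\ddot I\le\beta I,\qquad\text{where }\beta=C\omega\eta.$$
By (16), $\int^\infty t\beta<\infty$. So $\ddot f=\beta f$ has a positive solution with $f\to1$, obtained by iterating $f=1+\int_t^\infty(r-t)\beta f\,dr$.

The quotient $I/f$ is a positive concave function of $\int_{t_0}^tf^{-2}\sim t$ on a half-line. It is therefore nondecreasing, and its ratio to this variable is nonincreasing. Hence
$$cI(r)\le I(t)\le C\frac trI(r)\qquad(2t_0\le r\le t).\tag{23}$$
In particular $I\le Ct$, and $I$ is either bounded or tends to infinity.

*Step 3: $y_4$ is bounded below.* If $I\to\infty$, then (21) and (23) give
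$$y_4\ge I-C-C\int_{t_0}^t\epsilon I\ge I/2\quad\text{for large }t.\tag{24}$$

If $I$ is bounded, then $y$ is bounded and $A\to0$. Integrating the last inequality of (21) over $[t,\infty)$ gives $A(t)\ge-C\epsilon\sup_{r\ge t}y(r)$. Choose a large $t_1$ with $y(t_1)\ge\frac12\sup_{r\ge t_1}y(r)$. Then $\dot y_4\ge-C\epsilon\,y(t_1)$ for $t\ge t_1$, so $y_4\ge y(t_1)/2$ from then on.

*Step 4: the contradiction.* By Step 3 and (22), $\dot S\le C\epsilon S+C\log(2+S)$. So $S\le Ct\log t$. Since $X\ge1/S$, we get $\Pi\to\infty$. Hence $I\to\infty$, and (24) holds.

Now use (22), (23), (24) and $\log(Sy_4)\le L+C\le C\log^2t$. They give
$$S(t)\le C+C\int_{2t_0}^t\frac{\log^2r}{I(r)}\,dr\le\frac{Ct\log^3t}{I(t)}.$$
Thus $\epsilon y\le\epsilon I=o(X)$. By (21), $\dot y_4-\dot y_2\ge cX\log t$ for large $t$, so eventually $y_4>y_2$. By (22), $S$ is then bounded. This gives $\Pi\ge ct\log t$, which contradicts $c\Pi\le I\le Ct$. ∎

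## 8. Proof of Theorem B(4)

**Lemma 9.** Given $E_0$ and $\Lambda$, there is $\theta>0$ with the following property. Suppose $\gamma_0$ is $\theta$-thin, with $a_j>0$ and $e^{-d_j}<\Lambda a_ja_{j+1}$ for all $j$. Then the solution is singular and nondegenerate, with the same $N$, and
$$\int_0^\infty\omega\le1,\qquad 0<a_j(t)\le\frac C{t+1/a_j(0)}.$$

*Proof.* Fix a small $\theta_1$, depending on $E_0$ and $\Lambda$, and take $\theta\ll\theta_1$. Consider the maximal interval $[0,t^*)$ on which the curve is $\theta_1$-thin, $e^{-d_j}<2\Lambda a_ja_{j+1}$ for all $j$, and $\Omega(t)=\int_0^t\omega<1$. On this interval, (15) gives the stated bound on $a_j$.

By Lemma 3 and (15), $g\le C\sum_ja_j+C\omega$. Young's inequality gives
$$g^{4/3}\le C\sum_ja_j^{4/3}+C\theta_1^{1/3}\omega.$$
For small $\theta_1$ the last term is absorbed in (12). Hence
$$g(t)^{2/3}+c\,\Omega(t)\le g(0)^{2/3}+C\sum_ja_j(0)^{1/3}.$$
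The right side tends to zero with $\theta$. By Lemma 4, so does $1/L$, uniformly on the interval. By (13) and (15), $\log(a_ja_{j+1}e^{d_j})$ changes by $O(\Omega)$.

So for small $\theta$ none of the defining conditions can fail, and $t^*=\infty$. Since $g\to0$, Lemma 4 gives $L\to\infty$. ∎

A nondegenerate solution satisfies the hypotheses of Lemma 9 at a late time, with $E_0=E(\gamma_0)+1$. By continuous dependence, so do the solutions with nearby initial data. This proves openness.

Now let $\xi_1,\dots,\xi_N$ be distinct, with $N\ge3$. Both ends of a catenary converge smoothly to the same end of its axis of symmetry. Use a cutoff on $D-1\le|s|\le D$ to make them coincide with the axis for $|s|\ge D$.

Place such a curve at depth $R$ in the cusp at $\xi_j$, with its axis bisecting the cusp and its tip facing $\xi_j$. Seen from the tip, both sides of the cusp converge smoothly to the axis as $R\to\infty$. Use a second cutoff on $D\le|s|\le D+1$ to join the two ends to the two sides. Either end may be joined to the incoming side, so we can arrange $\sigma_j=-[\xi_{j-1},\xi_j,\xi_{j+1}]$.

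Letting first $R\to\infty$ and then $D\to\infty$, we obtain closed curves with $g\to0$, $L\to\infty$, $E\to8N$, $p_j\to\xi_j$ and $a_j>0$.

Put $r_j=\operatorname{dist}(0,p_j)$. While the $p_j$ lie in fixed small neighbourhoods of the $\xi_j$, we have $\operatorname{dist}(p_i,p_j)=r_i+r_j+O(1)$ for $i\ne j$. By (6), $a_j\asymp e^{-r_j}$. So Lemma 9 applies with a fixed $\Lambda$.

In these neighbourhoods the Euclidean speed of $p_j$ is at most $Ce^{-r_j}|\dot p_j|\le Ca_j(a_j+\omega)$. Its time integral is $O(a_j(0))$. Hence $p_j$ never leaves its neighbourhood, and its limit is arbitrarily close to $\xi_j$. ∎

## 9. Proof of Theorem C

For a noncircular closed elastica, $J$ is constant and is a multiple of the centre. Since $\langle J,\nu\rangle=-k^2\ne0$, the curve is transverse to the rays from the centre. Thus $m'=|m|$ in (K2), and
$$\sqrt2\,|m|<n<2|m|.\tag{25}$$

**Part (1).** A singular solution has $8N<E(\gamma_0)\le40$, so $N\le4$. For $|m|=1$ this is excluded by B(1), B(3) and Proposition 8. Hence $L$ is bounded. No integer $n$ satisfies (25) when $|m|=1$, so every limit in (K1) is a simply covered Clifford circle.

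On this circle, $\mathcal L_k=2(\partial_s^2+1)(\partial_s^2+2)$. This operator is coercive on the orthogonal complement of $\cos s$ and $\sin s$, and these two functions span the components of $T$. By (1), every closed curve satisfies $\int GT\,ds=0$. It follows that $q_k(G)\ge c\|G\|_{H^2}^2$ for large $t$. By (2), $g$ decays exponentially. Interpolation with (K1) gives exponential decay of all derivatives of $G$, and hence smooth exponential convergence of the flow.

For sharpness, number five points of $\partial\mathbb D$ counterclockwise and visit them in the order $1,2,3,5,4$. Both sums in (18) equal 1, so $m=-1$. By B(4), there are singular solutions with this turning number and initial energy arbitrarily close to 40. Reversing the orientation gives $m=1$.

**Part (2).** Run the flow from the given curve. If it is singular, Theorem A gives $E(\gamma_0)>8N\ge8(|m|+1)$.

Otherwise $E(\gamma_0)$ is at least the energy of a closed elastica with turning number $m$. A multiply covered Clifford circle has energy $4\pi|m|$, which exceeds $8(|m|+1)$ for $|m|\ge2$. A noncircular elastica has $n\ge|m|+1$ periods by (25). Each period has energy $8\mathbf E(p)/\sqrt{2-p^2}$, where $\mathbf E$ is the complete elliptic integral of the second kind. This exceeds 8, because $\mathbf E(p)$ is the length of a quarter ellipse whose chord has length $\sqrt{2-p^2}$.

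Finally, (18) gives $|m|=N-1$ for a convex ideal $N$-gon. Sharpness follows from B(4) with $N=|m|+1$. ∎
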